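\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cj}{\overline}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}

\begin{document}

\title[Traveling Waves for the Szeg\H{o} Equation: a Short Proof]
{A Short Proof of the Classification of Traveling Waves for the Cubic Szeg\H{o} Equation on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Pocovnicu proved that the traveling waves of the equation
\[
i\partial_t u=\Pi(|u|^2u)
\]
on the real line have the profiles $\frac{C}{x-p}$, $\im p<0$, and no others.
We give an elementary proof of this theorem, which uses no spectral or scattering theory.
Two applications of the Leibniz rule and a limit along the imaginary axis reduce the problem to the ordinary differential equation $-icv'=v^2$ for $v=\Pi(|u|^2)$.
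We also recover the orbital stability of these waves without a profile decomposition.
\end{abstract}

\maketitle

\section{Introduction}

The cubic Szeg\H{o} equation is a model for nonlinear Hamiltonian evolution without dispersion.
It is due to G\'erard and Grellier \cite{GG10}, who studied it on the circle, found a Lax pair, and determined its traveling waves.
Pocovnicu \cite{Poc} carried the theory over to the real line, where the traveling waves turn out to form a much smaller family.
They are the building blocks in the soliton resolution theorem recently obtained in \cite{GG26}.

We write $\hat f(\xi)=\int_\R e^{-ix\xi}f(x)\,dx$, $(f,g)=\int_\R f\bar g\,dx$, and $D=-i\partial_x$.
The Hardy space $L^2_+$ consists of the functions in $L^2(\R)$ whose Fourier transform is supported in $[0,\infty)$.
We identify them with their holomorphic extensions to the upper half-plane.
Let $\Pi$ be the orthogonal projector onto $L^2_+$, and let $H^s_+=H^s(\R)\cap L^2_+$.
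The equation under study is
\begin{equation}\label{szego}
i\partial_t u=\Pi(|u|^2u),\qquad (t,x)\in\R\times\R.
\end{equation}
A solution $u\in C(\R,H^{1/2}_+)$ is a \emph{traveling wave} if $u(t,x)=e^{-i\omega t}u_0(x-ct)$ for some real numbers $c$ and $\omega$.
A function of this form solves \eqref{szego} exactly when its profile $u_0$, which we also denote by $u$, satisfies
\begin{equation}\label{profile}
cDu+\omega u=\Pi(|u|^2u).
\end{equation}

Our purpose is to give a short proof of the main theorem of \cite{Poc}.

\begin{theorem}[Pocovnicu]\label{main}
A solution $u\in C(\R,H^{1/2}_+)$ of \eqref{szego} is a traveling wave if and only if
\[
u(0,z)=\frac{C}{z-p}
\]
for some $C,p\in\C$ with $\im p<0$.
\end{theorem}

As a complement, we reprove the stability result of the same paper.

\begin{theorem}[Pocovnicu]\label{stab}
For $a,b>0$, set $\mathcal C(a,b)=\big\{\frac{C}{x-p}:\ |C|=a,\ \im p=-b\big\}$, and let $d$ denote the distance to this set in $H^{1/2}_+$.
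If $u^n\in C(\R,H^{1/2}_+)$ are solutions of \eqref{szego} with $d(u^n(0))\to0$, then $\sup_{t\in\R}d(u^n(t))\to0$.
\end{theorem}

Let us first recall how Theorem \ref{main} is proved in \cite{Poc}.
Most of the work goes into showing that a profile is a rational function.
The Lax pair and the Kuroda--Birman theorem place the absolutely continuous subspace of $A_u=D-\frac1c\Pi(|u|^2\,\cdot\,)$ inside the kernel of the Hankel operator $H_uh=\Pi(u\bar h)$.
The Beurling--Lax theorem describes this kernel by an inner function, the canonical factorization shows that this function is a finite Blaschke product, and a Kronecker-type theorem gives rationality.
It is then shown that $H_u^2u$ is a multiple of $u$, and a Riccati equation ends the argument.
We know of no shorter proof on the line.
On the circle there is a second proof \cite{GG17}, based on the inverse spectral theory of Hankel operators.
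For the Benjamin--Ono hierarchy, G\'erard and He \cite{GH} classify traveling waves by means of an explicit formula for the flow.

Our proof does without the rationality step and all the tools it requires.
For $c\neq0$, we consider the function
\[
r=cDu-u\,\Pi(|u|^2).
\]
A one-line computation shows that $r$, like $u$, solves the linear equation $cDf+\omega f=\Pi(|u|^2f)$.
The form of $r$ shows that $r(iy)=O(y^{-3/2})$ as $y\to+\infty$.
But a nonzero solution of this linear equation cannot be $o(1/y)$.
Hence $r=0$, and this equation can be integrated by hand.

Several ingredients have precedents.
The function $q$ in Section 3 is $H_u^2u$, and the equation we obtain for it is an instance of the relation $A_uH_u^2=H_u^2A_u$ of \cite{Poc}, which comes from the Lax pair of \cite{GG10}.
The idea of concluding from the simplicity of an eigenvalue of $A_u$ is also in \cite{Poc}, where it is applied to rational eigenfunctions, and so is our treatment of the case $c=0$.
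Lemma \ref{key}(ii) is a variant of an identity of Wu \cite[Section 2]{Wu} for the Lax operator of the Benjamin--Ono equation; see also \cite{Sun}.
Wu assumes that the potential $V$ satisfies $xV\in L^2$, which we do not know in advance for $V=|u|^2$, so we give a direct proof that needs no weight.
Finally, $r=0$ is, up to scaling, the ground state equation of the Calogero--Moser derivative NLS equation.
G\'erard and Lenzmann \cite[Lemma 4.1]{GL} solved it by reduction to a complex ordinary differential equation, as we do below.
Our contribution is the direct passage from \eqref{profile} to $r=0$.

Section 2 contains the lemma on the linear equation, and Section 3 the proof of Theorem \ref{main}.
These two sections rely only on textbook facts.
Theorem \ref{stab} is proved in Section 4.

\section{An identity for the linear equation}

We use the following standard facts without further comment.
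Every $h\in L^2(\R)$ splits as $h=\Pi h+\cj{\Pi\bar h}$, and $\Pi\bar f=0$ for $f\in L^2_+$.
The projector $\Pi$ commutes with $D$, and $D\bar f=-\cj{Df}$.
The spaces $H^1(\R)$ and $H^1_+$ are algebras of bounded continuous functions.
The holomorphic extension of a product of two elements of $H^1_+$ is the product of their extensions.

For $h\in H^1(\R)$ and $y>0$, Fourier inversion gives
\[
(\Pi h)(iy)=\frac{1}{2\pi y}\int_0^\infty e^{-s}\,\hat h\Big(\frac sy\Big)ds,
\qquad
(D\Pi h)(iy)=\frac{1}{2\pi y^2}\int_0^\infty se^{-s}\,\hat h\Big(\frac sy\Big)ds.
\]
Let $y\to+\infty$. The Cauchy--Schwarz inequality yields
\begin{equation}\label{decay}
h(iy)=O(y^{-1/2}),\qquad (Dh)(iy)=O(y^{-3/2})\qquad\text{for } h\in H^1_+.
\end{equation}
If $h$ is integrable, then $\hat h$ is bounded and continuous, so dominated convergence yields
\begin{equation}\label{limit}
\lim_{y\to+\infty} y\,(\Pi h)(iy)=\lim_{y\to+\infty} y^2(D\Pi h)(iy)=\frac1{2\pi}\int_\R h\,dx
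\qquad\text{for } h\in H^1\cap L^1.
\end{equation}

\begin{lemma}\label{key}
Let $c,\omega\in\R$ with $c\neq0$, and let $V\in H^1(\R)$ be real valued.
Suppose that $f\in H^1_+$ solves
\begin{equation}\label{linear}
cDf+\omega f=\Pi(Vf),
\end{equation}
and set $g=\Pi(V\bar f)$. Then:
\begin{itemize}
\item[(i)] $cD\,\Pi(|f|^2)=fg$;
\item[(ii)] if $yf(iy)\to0$ as $y\to+\infty$, then $f=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Equation \eqref{linear} reads $cDf=(V-\omega)f-\bar g$.
Since $V-\omega$ is real,
\[
cD(|f|^2)=\bar f\,cDf-f\,\cj{cDf}=fg-\cj{fg}.
\]
Applying $\Pi$ gives (i).
Now evaluate (i) at $iy$ and multiply by $y^2$:
\[
c\,y^2\big(D\Pi(|f|^2)\big)(iy)=yf(iy)\cdot yg(iy).
\]
Both $|f|^2$ and $V\bar f$ lie in $H^1\cap L^1$.
By \eqref{limit}, the left side tends to $\frac{c}{2\pi}\|f\|_{L^2}^2$ and $yg(iy)$ has a finite limit.
This proves (ii).
\end{proof}

\section{Classification of the traveling waves}

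We first dispose of the velocity $c=0$.

\begin{lemma}\label{stationary}
If $u\in H^{1/2}_+$ solves \eqref{profile} with $c=0$, then $u=0$.
\end{lemma}

\begin{proof}
Since $H^{1/2}\subset L^6$, we have $|u|^2u-\omega u=\bar w$ for some $w\in L^2_+$.
Thus $uw=|u|^2(|u|^2-\omega)$.
This function is integrable, and its Fourier transform vanishes on $(-\infty,0]$.
As it is real valued, it is zero.
So $|u|^2\in\{0,\omega\}$ almost everywhere, and since $u\in L^2$, the function $u$ vanishes on a set of positive measure.
The only element of $L^2_+$ with this property is $0$; see \cite[Chapter II, \S4]{Garnett}.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{reduction}
If $u\in H^{1/2}_+$ solves \eqref{profile} with $c\neq0$, then $u\in H^1_+$ and
\begin{equation}\label{first}
cDu=u\,\Pi(|u|^2).
\end{equation}
\end{proposition}

\begin{proof}
Since $H^{1/2}\subset L^6$, equation \eqref{profile} gives $Du\in L^2$.
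Hence $u\in H^1_+$ and $V:=|u|^2\in H^1\cap L^1$.
Define $v,q,w\in H^1_+$ by the splittings
\[
V=v+\bar v,\qquad u\bar v=q+\bar w.
\]
Then $Vu=uv+q+\bar w$. In particular $w=\Pi(V\bar u)$, and \eqref{profile} takes the two forms
\begin{equation}\label{two}
cDu+\omega u=uv+q=Vu-\bar w.
\end{equation}
Lemma \ref{key}(i) with $f=u$ gives $cDv=uw$.
By the Leibniz rule and \eqref{two},
\[
(cD+\omega)(u\bar v)=\bar v\,(Vu-\bar w)-u\,\cj{uw}
=V(u\bar v-\bar w)-\cj{vw}=Vq-\cj{vw}.
\]
Applying $\Pi$, we find that $q$ solves \eqref{linear}.
So does $u$, and therefore so does $r:=q-\omega u\in H^1_+$.
On the other hand, \eqref{two} shows that
\[
r=cDu-uv.
\]
By \eqref{decay} and \eqref{limit}, we have $(Du)(iy)=O(y^{-3/2})$, $u(iy)=O(y^{-1/2})$, and $v(iy)=O(y^{-1})$.
Thus $r(iy)=O(y^{-3/2})$, and Lemma \ref{key}(ii) gives $r=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The zero solution corresponds to $C=0$, so let $u\neq0$ be the profile of a traveling wave.
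Then $c\neq0$ by Lemma \ref{stationary}.
Let $v=\Pi(|u|^2)$. By \eqref{first},
\[
cD(v+\bar v)=cD(u\bar u)=|u|^2(v-\bar v)=v^2-\bar v^2.
\]
Applying $\Pi$, we obtain
\[
-icv'=v^2\qquad\text{on }\R.
\]
The function $v$ is continuous, hence $C^1$, and it is not identically zero because $v+\bar v=|u|^2$.
By uniqueness for ordinary differential equations it never vanishes.
Therefore $(1/v)'=-i/c$, that is, $v=\frac{ic}{x-p}$ for some $p\in\C\setminus\R$.
Now \eqref{first} reads $\big((x-p)u\big)'=0$, so $u=\frac{C}{x-p}$.
Since $u\in L^2_+$, we have $\im p<0$.

Conversely, let $u_0=\frac{C}{x-p}$ with $b:=-\im p>0$, and set
\[
c=\frac{|C|^2}{2b},\qquad \omega=\frac{|C|^2}{4b^2}.
\]
Partial fractions give $|u_0|^2=\frac{ic}{x-p}-\frac{ic}{x-\bar p}$, and then
\[
|u_0|^2u_0=\frac{icC}{(x-p)^2}+\frac{\omega C}{x-p}-\frac{\omega C}{x-\bar p}
=cDu_0+\omega u_0-\frac{\omega C}{x-\bar p}.
\]
The last term is annihilated by $\Pi$.
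So $U(t,x)=e^{-i\omega t}u_0(x-ct)$ is a traveling wave, and it is bounded.

It remains to check that any solution $u\in C(\R,H^{1/2}_+)$ with $u(0)=u_0$ equals $U$.
The difference $h=u-U$ is in $C^1(\R,L^2_+)$ and satisfies $i\partial_th=\Pi\big(|u|^2h+(|u|^2-|U|^2)U\big)$. Hence
\[
\Big|\frac{d}{dt}\|h\|_{L^2}^2\Big|
=2\Big|\int_\R(|u|^2-|U|^2)\im(U\bar h)\,dx\Big|
\le4\|U\|_{L^\infty}^2\|h\|_{L^2}^2+2\|U\|_{L^\infty}\|h\|_{L^3}^3.
\]
Since $\|h\|_{L^3}^3\lesssim\|h\|_{H^{1/6}}^3\le\|h\|_{L^2}^2\|h\|_{H^{1/2}}$, Gronwall's lemma gives $h=0$.
\end{proof}

\section{Orbital stability}

In this section only, we use a fact from the Cauchy theory of \eqref{szego} (see \cite{GG10,Poc}): solutions in $C(\R,H^{1/2}_+)$ conserve
\[
Q(u)=\|u\|_{L^2}^2,\qquad M(u)=\frac1{2\pi}\int_0^\infty\xi|\hat u(\xi)|^2d\xi,\qquad E(u)=\|u\|_{L^4}^4.
\]
As in \cite{Poc}, we follow the variational scheme of Cazenave and Lions \cite{CL}, starting from the sharp inequality $\pi E\le MQ$.
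This inequality amounts to the familiar bound of $\|H_uu\|_{L^2}$ by the Hilbert--Schmidt norm of $H_u$.
We keep the remainder in that bound, and it takes the place of the profile decomposition.

\begin{lemma}\label{deficit}
If $u,h\in H^{1/2}_+$ and $u\neq0$, then $\pi E(u)\le M(u)Q(u)$ and
\[
\Big\|\Pi(u\bar h)-\frac{(u,h)}{Q(u)}\,\Pi(|u|^2)\Big\|_{L^2}^2
\le\frac{M(u)Q(u)-\pi E(u)}{2\pi Q(u)}\,\|h\|_{L^2}^2.
\]
\end{lemma}

\begin{proof}
Let $v=\Pi(|u|^2)$, so that $\|v\|_{L^2}^2=E(u)/2$.
For $\xi>0$, the Fourier transform of the function inside the norm is
\[
\frac1{2\pi}\int_0^\infty K(\xi,\eta)\,\cj{\hat h(\eta)}\,d\eta,
\qquad K(\xi,\eta)=\hat u(\xi+\eta)-\frac{\hat v(\xi)\hat u(\eta)}{Q(u)}.
\]
Expanding the square and using $\int_0^\infty\hat u(\xi+\eta)\cj{\hat u(\eta)}\,d\eta=2\pi\hat v(\xi)$, we get
\[
\int_0^\infty\!\!\int_0^\infty|K|^2\,d\xi\,d\eta
=2\pi M(u)-\frac{4\pi^2\|v\|_{L^2}^2}{Q(u)}
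=\frac{2\pi}{Q(u)}\big(M(u)Q(u)-\pi E(u)\big).
\]
This gives the first inequality. The second follows by Cauchy--Schwarz and Plancherel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
On $\mathcal C(a,b)$, the functionals $Q$, $M$, $E$ take the values
\begin{equation}\label{values}
Q_0=\frac{\pi a^2}{b},\qquad M_0=\frac{\pi a^2}{2b^2},\qquad E_0=\frac{\pi a^4}{2b^3}=\frac{M_0Q_0}{\pi}.
\end{equation}
Let $(t_n)$ be any real sequence and put $u_n=u^n(t_n)$.
By conservation, $Q(u_n)\to Q_0$, $M(u_n)\to M_0$, and $E(u_n)\to E_0$.
Since $d$ is translation invariant, it suffices to show that every such sequence $(u_n)$ has a subsequence converging in $H^{1/2}_+$, after translations, to an element of $\mathcal C(a,b)$.

Let $\hat k=\mathbf 1_{[0,N]}$.
The embedding $H^{1/4}\subset L^4$ gives $\|u_n-k*u_n\|_{L^4}\lesssim N^{-1/4}$, uniformly in $n$.
Fix $N$ so large that, for all large $n$,
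\[
\tfrac12E_0\le\|k*u_n\|_{L^4}^4\le\|k*u_n\|_{L^\infty}^2\,Q(u_n).
\]
After translating each $u_n$, we may assume that $|(k*u_n)(0)|$ is bounded away from zero.
Along a subsequence, $u_n$ converges to some $U$, weakly in $H^{1/2}_+$ and strongly in $L^2_{\rm loc}$.
Since $k\in L^2$, we have $(k*U)(0)\neq0$, so $U\neq0$.

The functions $u_n\bar U$ and $|u_n|^2$ are bounded in $L^2$ and converge to $|U|^2$ in $L^1_{\rm loc}$, hence weakly in $L^2$.
Apply Lemma \ref{deficit} with $u=u_n$ and $h=U$.
The right side tends to zero, so in the limit
\[
\Big(1-\frac{Q(U)}{Q_0}\Big)\Pi(|U|^2)=0.
\]
Thus $Q(U)=Q_0$, and $u_n\to U$ in $L^2$.
By interpolation $u_n\to U$ in $L^4$, so $E(U)=E_0$.
Lemma \ref{deficit} and weak lower semicontinuity now give
\[
M_0=\frac{\pi E(U)}{Q(U)}\le M(U)\le M_0.
\]
Hence $u_n\to U$ in $H^{1/2}_+$, and $U$ minimizes the nonnegative functional $MQ-\pi E$.
Its Euler--Lagrange equation is $Q_0DU+M_0U=2\pi\Pi(|U|^2U)$, which has the form \eqref{profile}.
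By Theorem \ref{main}, $U=\frac{C}{x-p}$ with $\im p<0$.
The values of $Q$ and $M$ determine $|C|$ and $\im p$ through \eqref{values}, so $U\in\mathcal C(a,b)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CL} T. Cazenave and P.-L. Lions,
\emph{Orbital stability of standing waves for some nonlinear Schr\"odinger equations},
Comm. Math. Phys. 85 (1982), 549--561.

\bibitem{Garnett} J. B. Garnett,
\emph{Bounded Analytic Functions}, Graduate Texts in Mathematics 236, Springer, 2007.

\bibitem{GG10} P. G\'erard and S. Grellier,
\emph{The cubic Szeg\H{o} equation},
Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010), 761--810.

\bibitem{GG17} P. G\'erard and S. Grellier,
\emph{The cubic Szeg\H{o} equation and Hankel operators},
Ast\'erisque 389 (2017).

\bibitem{GG26} P. G\'erard and S. Grellier,
\emph{Soliton and breather resolution for the cubic Szeg\H{o} flow on the line},
arXiv:2606.20775.

\bibitem{GH} P. G\'erard and J. He,
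\emph{An explicit formula for the Benjamin--Ono hierarchy with applications to traveling waves and zero-dispersion limits},
arXiv:2604.20464.

\bibitem{GL} P. G\'erard and E. Lenzmann,
\emph{The Calogero--Moser derivative nonlinear Schr\"odinger equation},
Comm. Pure Appl. Math. 77 (2024); arXiv:2208.04105.

\bibitem{Poc} O. Pocovnicu,
\emph{Traveling waves for the cubic Szeg\H{o} equation on the real line},
Anal. PDE 4 (2011), 379--404; arXiv:1001.4037.

\bibitem{Sun} R. Sun,
\emph{Complete integrability of the Benjamin--Ono equation on the multi-soliton manifolds},
Comm. Math. Phys. 383 (2021), 1051--1092.

\bibitem{Wu} Y. Wu,
\emph{Simplicity and finiteness of discrete spectrum of the Benjamin--Ono scattering operator},
SIAM J. Math. Anal. 48 (2016), 1348--1367; arXiv:1506.06110.

\end{thebibliography}

\end{document}
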